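# A short proof of the Futorny–Guo–Xue–Zhao irreducibility theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Futorny, Guo, Xue and Zhao determined when their smooth $\widehat{\mathfrak{sl}}_2$-modules $\widehat M(\varphi)$ are irreducible, and found the irreducible subquotients at the critical level. We prove both results with one filtration. The associated graded space is a Fock space for a Weyl algebra and a Heisenberg algebra of level $k+2$, so the proofs reduce to differentiating polynomials.

## 1. Introduction

### The theorem

Let $\widehat{\mathfrak g}=\widehat{\mathfrak{sl}}_2$ over $\mathbb C$. It has basis $e(j),f(j),h(j)$ $(j\in\mathbb Z)$ and $K$. The element $K$ is central, $[e(i),e(j)]=[f(i),f(j)]=0$, and
$$[h(i),e(j)]=2e(i+j),\qquad [h(i),f(j)]=-2f(i+j),$$
$$[e(i),f(j)]=h(i+j)+i\delta_{i+j,0}K,\qquad [h(i),h(j)]=2i\delta_{i+j,0}K.$$

Fix integers $n,m$ with $n+m\ge0$, and put $N=n+m+1\ge1$. Let $S$ be the subalgebra spanned by
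$$K,\qquad h(j)\ (j\ge0),\qquad e(j)\ (j>n),\qquad f(j)\ (j>m).$$
Let $\varphi:S\to\mathbb C$ be a Lie algebra homomorphism. It vanishes on $[S,S]$, hence on the $e(j)$ and $f(j)$ that lie in $S$, and on $h(j)$ for $j>N$. Put
$$k=\varphi(K),\qquad c=\varphi(h(N)),\qquad M=\widehat M(\varphi)=U(\widehat{\mathfrak g})\otimes_{U(S)}\mathbb Cv,$$
where $S$ acts on $v$ by $\varphi$.

The module $M$ is smooth: each vector is killed by $e(j),f(j),h(j)$ for $j\gg0$. Therefore the Sugawara operators
$$T(p)=\frac14\sum_{a+b=p}\Big(2{:}e(a)f(b){:}+2{:}f(a)e(b){:}+{:}h(a)h(b){:}\Big)$$
act on each vector by a finite sum. Here ${:}x(a)y(b){:}$ means $x(a)y(b)$ if $a<0$ and $y(b)x(a)$ otherwise.

If $k=-2$, it is classical that the $T(p)$ commute with $\widehat{\mathfrak g}$, and hence with each other [Ka, §12.8]. In that case the polynomial ring $Z=\mathbb C[z_1,z_2,\dots]$ acts on $M$ by $z_i\mapsto T(N-i)$. For a sequence $\theta=(\theta_i)_{i\ge1}$ of complex numbers, let $M(\theta)$ be the submodule generated by the vectors $(T(N-i)-\theta_i)v$, $i\ge1$.

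**Theorem** (Futorny–Guo–Xue–Zhao).

**(a)** *$M$ is irreducible if and only if $c\ne0$ and $k\ne-2$.*

*Suppose now that $c\neq0$ and $k=-2$.*

**(b)** *$M$ is a free $Z$-module, and $I\mapsto IM$ is an isomorphism from the lattice of ideals of $Z$ to the lattice of submodules of $M$.*

**(c)** *Every $M(\theta)$ is a maximal submodule. Every irreducible subquotient of $M$ is isomorphic to some $M/M(\theta)$.*

Parts (a) and (c) are the main results, Theorems 1.1 and 1.2, of [FGXZ]. Part (b) contains their Lemma 3.16. Numbering refers to the arXiv version. They define $M(\theta)$ as above for $n=-1$ and carry it to other $n$ by an automorphism of $\widehat{\mathfrak g}$. Twisting by an automorphism preserves submodules, so (c) contains their statement.

### Previous work

The only complete proof I know is the original one. It reduces to $n=-1$, orders PBW monomials by "true height" and length, and classifies singular vectors. Its core is five separate analyses of which monomials can contribute to a given coefficient (Lemmas 3.6–3.8, Theorem 3.15 and Lemma 3.16), supported by several further inductions.

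Adamović and Pedić Tomić [AP] identify the irreducible modules in the theorem with Wakimoto modules, but both identifications invoke the theorem. Adamović [Ad] had earlier proved the irreducibility of the critical-level Wakimoto modules involved, using an auxiliary Lie superalgebra. Fedorov [Fe] used filtrations to obtain Wakimoto realizations of related universal modules. Wilson [Wi] proved the analogous irreducibility criterion for Takiff algebras.

### What is new

The contribution of this paper is the proof. The true height of [FGXZ] gives each $x(j)$ the degree $N-j$. The central term of $[h(i),h(-i)]$ is then of lower order, and the condition on $k$ must be extracted from subleading coefficients. We use instead the degrees
$$\deg e(j)=n+\tfrac12-j,\qquad \deg f(j)=m+\tfrac12-j,\qquad \deg h(j)=-j,$$
after subtracting $\varphi(h(j))$ from $h(j)$ for $j\ge0$. Now both $c$ and $k$ survive in the associated graded relations, and all other values of $\varphi$ disappear. One telescoping sum then gives the structure of the graded space at every level.

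The proof occupies Sections 2–4. It needs no classification of singular vectors, no spectral flow and no free field realization of $M$. Its only outside inputs are the PBW theorem and, at $k=-2$, the centrality of the $T(p)$. Section 5, which is not needed for the theorem, applies the same argument to every simple Lie algebra.

The general devices are classical. Passing to the graded space is a contraction in the sense of Inönü and Wigner. The operators $B_j$ below imitate the Cartan current in Wakimoto's construction [Wa], and expressions of the same shape appear in [Fe] and, as coefficients, in [FGXZ, Lemma 3.7]. Extracting coefficients with dual monomials is familiar from the theory of Whittaker modules [Ko].

## 2. The filtration

Put $\lambda_j=\varphi(h(j))$ for $j\ge0$ and $\lambda_j=0$ for $j<0$. Thus $\lambda_N=c$, and $\lambda_j=0$ for $j>N$. We call the following operators on $M$ *letters*:
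$$E_r=e(n+\tfrac12+r),\qquad F_r=f(m+\tfrac12+r),\qquad H_j=h(j)-\lambda_j.$$
Throughout, $r,s\in\frac12+\mathbb Z$ and $i,j\in\mathbb Z$.

Letters of index $\ge0$ kill $v$. The letters of negative index form a basis of a complement to $S$ in $\widehat{\mathfrak g}$. Fix an order on them. The ordered products of these letters, applied to $v$, form the PBW basis of $M$.

The commutation relations become
$$
\begin{gathered}
{}[H_j,E_r]=2E_{j+r},\qquad [H_j,F_r]=-2F_{j+r},\\
[H_i,H_j]=2ik\,\delta_{i+j,0},\qquad [E_r,E_s]=[F_r,F_s]=0,
\end{gathered}\tag{1}
$$
and
$$[E_r,F_s]=H_{r+s+N}+\mu_{r,s},\tag{2}$$
where $\mu_{r,s}=\lambda_{r+s+N}+(n+\frac12+r)k\,\delta_{r+s+N,0}$. We need only two facts about this scalar:
$$\mu_{r,s}=0\ \text{ if } r+s>0,\qquad \mu_{r,s}=c\ \text{ if } r+s=0.\tag{3}$$

A *word* is a product of letters, possibly empty. Its *degree* is minus the sum of its indices. For $d\in\frac12\mathbb Z$, let $M_d$ be the span of the vectors $Xv$, where $X$ is a word of degree at most $d$. Put
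$$V_d=M_d/M_{d-1/2},\qquad V=\bigoplus_dV_d,$$
and let $\bar v\in V_0$ be the class of $v$. A letter of index $a$ maps $M_d$ into $M_{d-a}$. It therefore induces an operator of degree $-a$ on $V$, which we denote by the same symbol.

**Lemma 1.** *The PBW basis vectors of degree at most $d$ form a basis of $M_d$. On $V$, the letters satisfy (1) and*
$$[E_r,F_s]=c\,\delta_{r+s,0}.\tag{4}$$

*Proof.* By (1)–(3), interchanging two adjacent letters changes a word by a linear combination of shorter words of no greater degree. Move the letters of index $\ge0$ to the right, where they kill $v$, and put the others in order. The first claim follows by induction on the length of the word.

The relations (1) are homogeneous, so they pass to $V$. The left side of (2) has degree $-r-s$. The letter $H_{r+s+N}$ has smaller degree because $N\ge1$, and so does the scalar $\mu_{r,s}$ when $r+s<0$. Now (3) gives (4). ∎

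In particular, each $V_d$ is finite-dimensional, $M_d=0$ for $d<0$, and $M_0=\mathbb Cv$ maps isomorphically onto $V_0$. This lets us lift identities from $V$ to $M$. If $w\in M_d$ has class $\bar w\in V_d$, and $D$ is a linear combination of words of degree $-d$, then for $a\in\mathbb C$,
$$D\bar w=a\bar v\quad\Longrightarrow\quad Dw=av.\tag{5}$$

## 3. The graded space is a Fock space

In this section $c\ne0$, and all operators act on $V$. For $j\ne0$ define
$$B_j=H_j+\frac2c\sum_rE_rF_{j-r}.\tag{6}$$
The two factors of each summand commute, by (4), and a given vector is killed by all letters of large index. So the sum is finite on each vector, and $B_j$ is an operator of degree $-j$.

**Lemma 2.** *Each $B_j$ commutes with all $E_s$ and $F_s$, and*
$$[B_i,B_j]=2i(k+2)\,\delta_{i+j,0}.$$

*Proof.* By (4),
$$\Big[\sum_rE_rF_{j-r},\,E_s\Big]=-cE_{j+s},\qquad \Big[\sum_rE_rF_{j-r},\,F_s\Big]=cF_{j+s}.$$
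Together with (1), this proves the first claim. Consequently $[B_i,B_j]=[B_i,H_j]$. Writing $P_r=E_rF_{i+j-r}$, we get from (1)
$$[B_i,H_j]=2ik\,\delta_{i+j,0}+\frac4c\sum_r(P_r-P_{r+j}).$$
On a given vector, $P_r$ acts as $0$ for $r\ll0$. By (4), it acts as $c\,\delta_{i+j,0}$ for $r\gg0$. Hence the sum telescopes to $-jc\,\delta_{i+j,0}=ic\,\delta_{i+j,0}$, and the total is $(2ik+4i)\delta_{i+j,0}$. ∎

In particular, the operators $E_{-r},F_{-r},B_{-j}$ with $r,j>0$ commute. Let $\mathcal P$ be the polynomial ring on these symbols, graded by giving them the degrees $r,r,j$.

**Lemma 3.** *The map $\mathcal P\to V$, $p\mapsto p\bar v$, is a graded linear isomorphism. Under it, for $r,j>0$,*
$$E_r=c\,\frac{\partial}{\partial F_{-r}},\qquad F_r=-c\,\frac{\partial}{\partial E_{-r}},\qquad B_j=2j(k+2)\,\frac{\partial}{\partial B_{-j}}.\tag{7}$$

*Proof.* The three operators on the left have negative degree, so they kill $\bar v$. By (1), (4) and Lemma 2, they act on $p\bar v$ by applying the stated derivatives to $p$.

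Thus $\mathcal P\bar v$ is stable under all $E_r$, $F_r$ and $B_j$. By (6) it is stable under $H_j$ for $j\ne0$, so it equals $V$ by Lemma 1. Lemma 1 also shows that $\mathcal P$ and $V$ have the same finite dimension in each degree, since $B_{-j}$ and $H_{-j}$ have the same degree. So the map is bijective. ∎

We will use one elementary fact. For a monomial $X\in\mathcal P$, let $\partial_X$ be the corresponding product of partial derivatives, scaled so that $\partial_XX=1$. All variables have positive degree, so for every monomial $Y$,
$$\partial_XY=\delta_{X,Y}\qquad\text{if }\deg Y\le\deg X.\tag{8}$$

## 4. Proof of the theorem

### The case $c\ne0$, $k\ne-2$

Let $0\ne w\in M$, and take the least $d$ with $w\in M_d$. Its class $\bar w\in V_d$ is a nonzero homogeneous polynomial. Choose a monomial $X$ that occurs in it, with coefficient $a\ne0$. Then $\partial_X\bar w=a\bar v$ by (8).

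All the constants in (7) are nonzero. So by (6) and (7), $\partial_X\bar w=D\bar w$ for some finite linear combination $D$ of words of degree $-d$. By (5), $Dw=av$. Thus every nonzero vector generates $M$, and $M$ is irreducible.

### The case $c=0$

The space $[S,f(m)]$ lies in the span of the $f(j)$ with $j\ge m$ and the $h(j)$ with $j\ge N$. So $S'=S\oplus\mathbb Cf(m)$ is a subalgebra. Since $c=0$, setting $\varphi(f(m))=0$ extends $\varphi$ to a character of $S'$. The module induced from this character is a nonzero quotient of $M$ in which the nonzero vector $f(m)v$ vanishes. Hence $M$ is reducible.

### The case $c\ne0$, $k=-2$

We prove (b) and (c). By (b), $M$ is reducible in this case, which also completes (a).

**Lemma 4.** *For $i\ge1$, the operator $T(N-i)$ maps $M_d$ into $M_{d+i}$ and induces $\frac c2B_{-i}$ on $V$.*

*Proof.* Rewrite $T(N-i)$ in letters. Its terms in $e$ and $f$ are products of $E_r$ and $F_{-i-r}$ in some order. They have degree $i$, and together they induce $\sum_rE_rF_{-i-r}$ on $V$.

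The remaining terms are $\frac14(H_a+\lambda_a)(H_b+\lambda_b)$ with $a+b=N-i$, up to the order of the factors. Both $H_aH_b$ and $\lambda_a\lambda_b$ have degree less than $i$. The term $\lambda_aH_b$ has degree $i-(N-a)$, and it vanishes if $a>N$. So it contributes only for $a=N$, where it equals $cH_{-i}$. The same holds for $\lambda_bH_a$. These terms therefore induce $\frac c2H_{-i}$. Now compare with (6). ∎

**Proof of (b).** Let $\mathcal X$ be the set of ordered words in the letters $E_{-r},F_{-r}$ with $r>0$, and give $z_i$ degree $i$. Consider the vectors $zXv$, where $z$ is a monomial of $Z$ and $X\in\mathcal X$. By Lemmas 3 and 4, their classes in $V_{\deg z+\deg X}$ are, up to nonzero scalars, the monomial basis of $V$. By induction on $d$, those of degree at most $d$ form a basis of $M_d$. Hence $M$ is a free $Z$-module with basis $\{Xv:X\in\mathcal X\}$.

For $X\in\mathcal X$, the first two formulas in (7) express $\partial_X$ as a scalar multiple $X^*$ of a word of degree $-\deg X$. By (8) and (5), the following holds in $M$:
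$$X^*Yv=\delta_{X,Y}\,v\qquad(X,Y\in\mathcal X,\ \deg Y\le\deg X).\tag{9}$$

Let $W$ be a submodule. It is $Z$-stable, because $T(p)$ acts on each vector as an element of $U(\widehat{\mathfrak g})$. So $I=\{z\in Z:zv\in W\}$ is an ideal, and $IM=U(\widehat{\mathfrak g})Iv\subseteq W$.

Suppose that $w=\sum_Yz_YYv$ lies in $W$ but not in $IM$. After subtracting the terms with $z_Y\in I$, we may assume that no nonzero $z_Y$ lies in $I$. Choose $X$ of greatest degree with $z_X\ne0$. By (9), $z_Xv=X^*w\in W$. So $z_X\in I$, a contradiction. Hence $W=IM$.

Finally, freeness gives $\{z:zv\in JM\}=J$ for every ideal $J$. So $I\mapsto IM$ and $W\mapsto\{z:zv\in W\}$ are mutually inverse maps, and both preserve inclusions. ∎

**Proof of (c).** We have $M(\theta)=\mathfrak m_\theta M$, where $\mathfrak m_\theta=(z_i-\theta_i:i\ge1)$ is a maximal ideal of $Z$. By (b), $M(\theta)$ is a maximal submodule.

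By (b), an irreducible subquotient has the form $IM/JM$ with $J\subsetneq I$. Multiplication by any $z\in I\setminus J$ gives a nonzero, hence surjective, homomorphism $M\to IM/JM$. By (b) again, its kernel is $\mathfrak mM$ for a maximal ideal $\mathfrak m$.

The field $Z/\mathfrak m$ has at most countable dimension over $\mathbb C$. It therefore equals $\mathbb C$, since a transcendental element $x$ would give uncountably many linearly independent elements $(x-a)^{-1}$, $a\in\mathbb C$. Thus $\mathfrak m=\mathfrak m_\theta$ for some $\theta$, and $IM/JM\cong M/M(\theta)$. ∎

This completes the proof of the theorem.

## 5. Complement: arbitrary simple Lie algebras

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be a finite-dimensional simple Lie algebra with dual Coxeter number $h^\vee$. Normalize the invariant form so that long roots have squared length $2$, and use it to identify $\mathfrak h$ with $\mathfrak h^*$. Then
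$$\sum_{\alpha>0}\alpha(h)\alpha(h')=h^\vee(h|h')\qquad(h,h'\in\mathfrak h).$$

Fix $N\ge1$ and a character $\varphi$ of
$$S=\mathbb CK+(\mathfrak h\oplus\mathfrak n_+)[t]+t^{N+1}\mathfrak g[t]\subset\widehat{\mathfrak g}.$$
Put $k=\varphi(K)$, and define $\lambda\in\mathfrak h$ by $(\lambda|h)=\varphi(h(N))$. The induced module $M$ is the module obtained from a Takiff Verma module in [FGXZ, §2.4]. Its irreducibility is decided there only for $\mathfrak{sl}_2$. Related modules in higher rank are studied in [Fe] and [IM], and I make no priority claim for the following statement.

**Proposition.** *$M$ is irreducible if and only if $k\ne-h^\vee$ and $(\lambda|\alpha)\ne0$ for every root $\alpha$.*

*Proof.* Choose root vectors with $(x_\alpha|x_{-\alpha})=1$. The letters are now the $x_\alpha(j)$ and the $H_j(h)=h(j)-\varphi(h(j))$, with nothing subtracted when $j<0$. Let $\varepsilon=1/q$, where $q$ is an integer greater than the square of the height of every root. Put
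$$a_\alpha=-\varepsilon\,\mathrm{ht}(\alpha)^2,\qquad a_{-\alpha}=N-a_\alpha\qquad(\alpha>0).$$
Set $\deg H_j(h)=-j$, and $\deg x_\alpha(j)=a_\alpha-j$ for every root $\alpha$. Letters of degree $\le0$ kill $v$, and those of positive degree span a complement to $S$.

Suppose that $\alpha$, $\beta$ and $\alpha+\beta$ are roots. Then $\{\alpha,\beta,-\alpha-\beta\}=\pm\{\mu,\nu,-\mu-\nu\}$ for some positive roots $\mu,\nu$. Accordingly,
$$a_\alpha+a_\beta-a_{\alpha+\beta}=a_\alpha+a_\beta+a_{-\alpha-\beta}-N$$
equals either $2\varepsilon\,\mathrm{ht}(\mu)\mathrm{ht}(\nu)$ or $N-2\varepsilon\,\mathrm{ht}(\mu)\mathrm{ht}(\nu)$. Both numbers are positive, so $[x_\alpha(i),x_\beta(j)]$ has lower degree than $x_\alpha(i)x_\beta(j)$.

The proof of Lemma 1 therefore applies, with the filtration indexed by $\varepsilon\mathbb Z$. On $V$, the brackets with the $H_j(h)$ are unchanged, and
$$[x_\alpha(i),x_\beta(j)]=(\lambda|\alpha)\,\delta_{\alpha+\beta,0}\,\delta_{i+j,N}.$$
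These are mutually commuting copies of (4), one for each positive root.

Assume that all $(\lambda|\alpha)\ne0$. For $j\neq0$ put
$$B_j(h)=H_j(h)+\sum_{\alpha>0}\frac{\alpha(h)}{(\lambda|\alpha)}\sum_{p\in\mathbb Z}x_\alpha(p)\,x_{-\alpha}(N+j-p).$$
Apply the computation of Lemma 2 to each positive root. It shows that $B_j(h)$ commutes with all $x_\alpha(p)$, and that
$$[B_i(h),B_j(h')]=i\,\delta_{i+j,0}\Big(k(h|h')+\sum_{\alpha>0}\alpha(h)\alpha(h')\Big)=i(k+h^\vee)(h|h')\,\delta_{i+j,0}.$$
Lemma 3 follows as before, with $h$ running over an orthonormal basis of $\mathfrak h$. If $k\ne-h^\vee$, every partial derivative occurs with a nonzero constant. The first argument of Section 4 then shows that $M$ is irreducible.

If $k=-h^\vee$, take the central operators $T(p)=\frac12\sum_l\sum_{a+b=p}{:}y_l(a)y^l(b){:}$, where $(y_l)$ and $(y^l)$ are dual bases of $\mathfrak g$. The computation of Lemma 4 shows that $T(N-1)v$ has class $B_{-1}(\lambda)\bar v\ne0$ in $V_1$. So $T(N-1)$ is a nonscalar endomorphism, and $M$ is reducible by Schur's lemma for modules of countable dimension.

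Finally, suppose that some $(\lambda|\alpha)=0$. Wilson's theorem [Wi] says that a Verma module over $\mathfrak g[t]/t^{N+1}\mathfrak g[t]$ is reducible exactly when its highest weight vanishes on $\alpha\otimes t^N$ for some root $\alpha$. The module $M$ is induced from such a reducible module over $\mathfrak g[t]\oplus\mathbb CK$, so it is reducible by the PBW theorem. ∎
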